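\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Question}[Theorem]{Question}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\newcommand{\LH}{\mathrm{H}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bT}{\mathbf T}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Torsion in Tensor Powers of Modules of\\ Finite Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
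Selon Auslander et Lichtenbaum, un module de type fini sur un anneau local
r\'egulier est r\'eflexif d\`es que son carr\'e tensoriel est sans torsion.
Asgharzadeh et Mahdavi ont conjectur\'e qu'il suffit pour cela que le module
soit de dimension projective finie, ou tout au moins qu'un tel module est
r\'eflexif lorsque son carr\'e l'est.

Nous r\'efutons ces deux conjectures en toute caract\'eristique. En dimension
projective deux, on peut prescrire lesquelles des $e$ premi\`eres puissances
tensorielles ont de la torsion (th\'eor\`eme 1). En dimension projective
quatre, un module ayant de la torsion peut avoir un carr\'e r\'eflexif
(th\'eor\`eme 2). La premi\`ere conjecture est d\'ej\`a fausse sur un anneau
normal de Gorenstein de dimension trois (th\'eor\`eme 3).

\medskip
MSC: 13D02, 13D05, 13D07, 13D45, 13C12.

Keywords: tensor powers; torsion; reflexive modules; finite projective
dimension; generic resolutions; local cohomology.
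\end{abstract}

\section{Introduction}

Rings in this note are commutative and noetherian, and modules other than
local cohomology modules are finitely generated. We fix an algebraically
closed field $k$ of any characteristic. Each local ring we construct contains
$k$ and has $k$ as its residue field.

Tensor products tend to create torsion. The maximal ideal of $k[[x,y]]$, for
instance, is torsion-free but not reflexive, and its tensor square contains
the nonzero torsion element $x\otimes y-y\otimes x$. To keep track of this
phenomenon we make

\begin{Definition}
For a module $M$ over a domain, $\Sigma(M)$ is the set of integers $j\geq 1$
for which $M^{\otimes j}$ is torsion-free.
\end{Definition}

Over a regular local ring this set is severely restricted, by work of
Auslander \cite[\S 3]{Au} which Lichtenbaum \cite{Li} extended to the ramified
case. It is an initial segment of the positive integers, and if it contains $2$
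then $M$ is reflexive. Asgharzadeh and Mahdavi \cite[\S 2]{AM} conjecture that,
in the last statement, regularity of the ring can be traded for finite
projective dimension of the module. They formulate two versions, for a module
$M$ over a local ring with $\pd M<\infty$:
\begin{enumerate}
\item[(A)] if $M\otimes M$ is torsion-free, then $M$ is reflexive;
\item[(B)] if $M\otimes M$ is reflexive, then $M$ is reflexive.
\end{enumerate}
They establish (B) when $\pd M\leq 1$.

Both conjectures are false. We show

\begin{Theorem}\label{T1}
Let $e\geq 1$ and let $\Sigma$ be any subset of $\{1,\dots,e\}$. There are a
local domain $R$ of depth at most $3$ and a non-reflexive $R$-module $M$ with
$\pd M=2$ and $\Sigma(M)\cap\{1,\dots,e\}=\Sigma$.
\end{Theorem}

\begin{Theorem}\label{T2}
There are a local domain $R$ and an $R$-module $M$ with $\pd M=4$ such that
$M\otimes_R M$ is reflexive, while $M$ is not even torsion-free.
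\end{Theorem}

The rings in these two theorems are not Cohen--Macaulay. However, the usual
hypotheses on the ring do not save (A).

\begin{Theorem}\label{T3}
There are a normal Gorenstein local domain $R$ of dimension $3$, with an
isolated singularity, and a non-reflexive $R$-module $M$ with $\pd M=2$ such
that $M\otimes_R M$ is torsion-free.
\end{Theorem}

Auslander's arguments rest on rigidity of Tor, and the closest earlier work is
Heitmann's non-rigid module of projective dimension two \cite{He}. From it
comes the idea of testing a generic resolution, of the kind studied by
Hochster \cite{Ho} and Bruns \cite{Br}, against a small module which sees only
the linear part of the matrices. The use of syzygies to build a domain with
prescribed local cohomology goes back to Evans and Griffith \cite{EG}. For two
different modules, Celikbas and Takahashi \cite{CT} found a reflexive tensor
product with a non-reflexive factor. The additional difficulty here is that all
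factors are equal, so that a matrix chosen to suit one factor also acts on the
others. We deal with this by testing against complexes instead of modules.

\section{Preliminaries}

Complexes are indexed homologically, with $\LH_n(\bY[1])=\LH_{n-1}(\bY)$. We
write $\LH^i_\fm(\bY)$ for local hypercohomology. Standard facts on depth,
local duality and the Auslander--Buchsbaum formula can be found in \cite{BH}.

Let $N$ be a module over a local domain of depth at least $2$, and suppose $N$
is locally free on the punctured spectrum. The map $N\to N^{**}$ has kernel and
cokernel of finite length, and $N^{**}$ has depth at least $2$. Thus the kernel
is $\LH^0_\fm(N)$ and the cokernel is $\LH^1_\fm(N)$. So $N$ is torsion-free
exactly when $\LH^0_\fm(N)=0$, and reflexive exactly when $\LH^1_\fm(N)$
vanishes as well.

For the rest of this section $(U,\fm,k)$ is a normal Cohen--Macaulay local
domain of dimension $D\geq 1$. If $\bY$ is a bounded complex of finite free
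$U$-modules which vanishes above degree $l$, then
\begin{equation}\label{van}
\LH^i_\fm(\bY)=\LH_{D-i}\bigl(\bY\otimes \LH^D_\fm(U)\bigr),
\quad\mbox{which is $0$ for } i<D-l.
\end{equation}

\begin{Definition}
A complex $\bF=0\to F_p\to\cdots\to F_0$ of nonzero finite free $U$-modules is
`admissible' if its matrices have their entries in $\fm$ and if
$\bF\otimes k(\fp)$ is exact in positive degrees for all primes $\fp\neq\fm$. A
`test complex' is a complex $\bP$ whose total homology has finite length, with
$\LH_0(\bP)\neq 0$ and $\LH_n(\bP)=0$ for $n>0$.
\end{Definition}

For admissible $\bF$ and $\fp\neq\fm$, the complex $\bF_\fp$ is homotopy
equivalent to a free module placed in degree $0$.

\begin{Lemma}\label{syz}
Let $\bP$ be a test complex and $1\leq t<D$. There is a torsion-free module $X$
of depth $t$ such that
\[
\LH^i_\fm(\bY\otimes X)\simeq \LH_{t-i}(\bY\otimes\bP)\qquad\mbox{for } i<D-l,
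\]
whenever $\bY$ is a complex of finite free modules in degrees $0,\dots,l$.
\end{Lemma}

\begin{proof}
Take a minimal free resolution $\bT$ of $\bP$ and put
$X=\coker(T_{t+1}\to T_t)$. Since $\LH_t(\bT)=0$, this module embeds in
$T_{t-1}$. There is an exact triangle $\bT_{<t}\to\bP\to X[t]\to$. By
(\ref{van}) we have $\LH^q_\fm(\bY\otimes\bT_{<t})=0$ for $q\leq D-l-t$. Using
this for $q=i-t$ and $q=i-t+1$, we get
$\LH^i_\fm(\bY\otimes X)\simeq\LH^{i-t}_\fm(\bY\otimes\bP)$. The last module is
$\LH_{t-i}(\bY\otimes\bP)$, because $\bY\otimes\bP$ has homology of finite
length. The case $\bY=U$ shows that $X$ has depth $t$.
\end{proof}

\begin{Lemma}\label{dom}
For every nonzero torsion-free $U$-module $X$ there is a local domain
$R\supset U$, with residue field $k$, which is isomorphic to $U\oplus X$ as a
$U$-module.
\end{Lemma}

\begin{proof}
Let $K$ be the fraction field of $U$ and $n$ the rank of $X$. As $K$ carries a
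discrete valuation, Eisenstein's criterion provides a field extension $K'$ of
degree $n+1$. Identify $X\otimes K$ with a complement of $K$ in $K'$. The
product $X\cdot X\subset K'$ is finitely generated over $U$, so
$c\,X\cdot X\subset\fm(U\oplus X)$ for some nonzero $c\in U$. Put
$R=U\oplus cX$. Then $(cX)^2\subset\fm R$, so $R$ is a subring of $K'$, finite
over $U$. The ideal $\fm\oplus cX$ has residue field $k$ and its square lies in
$\fm R$. It is therefore the only maximal ideal.
\end{proof}

Together the two lemmas turn our problem into one about test complexes.

\begin{Proposition}\label{red}
Let $\bF$ be an admissible complex of length $p\geq 2$. Let
$\bP_1,\dots,\bP_c$ be test complexes, $c\geq1$, and let $t_1,\dots,t_c$ be
integers with $p\leq t_a<D$. There are a local domain $R$, finite over $U$ and
of depth $\min t_a$, and an $R$-module $M$ of projective dimension $p$, locally
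free on the punctured spectrum, whose tensor powers over $R$ satisfy
\[
\LH^i_\fm(M^{\otimes j})\simeq
\bigoplus_{a}\LH_{t_a-i}(\bF^{\otimes j}\otimes\bP_a)
\qquad\mbox{for } 0\leq i<D-jp.
\]
\end{Proposition}

\begin{proof}
Let $X_a$ be the module which Lemma \ref{syz} attaches to $\bP_a$ and $t_a$.
Apply Lemma \ref{dom} to $\bigoplus X_a$ to obtain $R$, and put
$M=\LH_0(\bF\otimes R)$. The depth of $R$ is $\min t_a\geq p$, and the higher
homology of $\bF\otimes R$ has finite length. By the Acyclicity Lemma \cite{PS}
this homology vanishes, so $\bF\otimes R$ is a minimal resolution of $M$.
Admissibility shows that $M$ is locally free off the closed point.

The complex $\bF^{\otimes j}\otimes R$ has $M^{\otimes j}$ as its homology in
degree $0$, and its higher homology has finite length. Hence
$\LH^i_\fm(M^{\otimes j})\simeq\LH^i_\fm(\bF^{\otimes j}\otimes R)$ for
$i\geq 0$. Now split $R$ as a $U$-module. In the stated range the summand $U$
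contributes nothing, by (\ref{van}), and Lemma \ref{syz} accounts for the
other summands.
\end{proof}

\section{Resolutions can have independent entries}

We need admissible complexes whose linear part is completely unconstrained,
over a Cohen--Macaulay ring of large dimension. Veronese rings carry such
complexes.

\begin{Proposition}\label{gen}
Let $D\geq 3$, let $S=k[y_1,\dots,y_D]$ and put $C=\dim_k S_{D+1}$. Suppose
$f_0,\dots,f_p$ are positive integers with $f_{i-1}\geq Cf_i$ for all $i\geq1$.
Then over the local ring $U$ at the vertex of some Veronese subring $S^{(s)}$
there is an admissible complex $\bF$, with $F_i$ of rank $f_i$, such that the
entries of all its matrices, taken together, are linearly independent in
$\fm/\fm^2$.
\end{Proposition}

Such a ring $U$ is a normal Cohen--Macaulay domain of dimension $D$. We build
the dual of $\bF$. Put $g_l=f_{p-l}$. For integers $s>r\geq 0$ consider
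complexes of graded $S$-modules
\[
\bG\quad=\quad G_i\to\cdots\to G_1\to G_0,\qquad G_l=S(-ls)^{g_l},
\]
and write $K_0=G_0$ and $K_l=\ker(G_l\to G_{l-1})$. Say that $\bG$ is of type
$(s,r)$ if, for each $l<i$, the map $G_{l+1}\to K_l$ is surjective in degree
$(l+1)s+r$. Let $\cK_l$ be the sheaf of $K_l$ on $\mathbb P^{D-1}$. Its module
of twisted global sections is $K_l$.

Recall that a coherent sheaf $\cK$ is $m$-regular if $\LH^q(\cK(m-q))=0$ for
all $q>0$. For $t\geq m$ it is then $t$-regular, the sheaf $\cK(t)$ is globally
generated and has no higher cohomology, and
$\LH^0(\cK(t+1))=S_1\LH^0(\cK(t))$ \cite[Lecture 14]{Mu}.

\begin{Lemma}\label{reg}
Let $\bG$ be of type $(s,r)$ and length $i$. For $l\leq i$, the sheaf $\cK_l$
is an $(ls+r+1)$-regular subbundle of $\cO(-ls)^{g_l}$. For $l<i$, the map
$G_{l+1}\to K_l$ is surjective in all degrees $\geq(l+1)s+r$.
\end{Lemma}

\begin{proof}
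The first assertion is clear for $l=0$. Assume it for some $l<i$. The facts
just recalled give the second assertion for this $l$, and so an exact sequence
of vector bundles
\[
0\to\cK_{l+1}\to\cO(-(l+1)s)^{g_{l+1}}\to\cK_l\to 0 .
\]
Put $m=(l+1)s+r+1$. Surjectivity in degree $m-1$ gives
$\LH^1(\cK_{l+1}(m-1))=0$. For $q\geq 2$, both $\LH^{q-1}(\cK_l(m-q))$ and
$\LH^q(\cO(r+1-q))$ vanish, and hence so does $\LH^q(\cK_{l+1}(m-q))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gen}]
First take $s=D+1$ and $r=0$. The part of $K_l$ in degree $(l+1)s$ has
dimension at most $Cg_l\leq g_{l+1}$. So a complex of type $(D+1,0)$ and length
$p$ can be chosen step by step. By Lemma \ref{reg} its $l$-th homology, $l<p$,
lives in degrees below $(l+1)(D+1)$. Now substitute $y_a^n$ for each $y_a$. As
$S$ is free over $k[y_1^n,\dots,y_D^n]$ on monomials of degree less than $nD$,
the result has type $(s,r)$, where from now on
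\[
s=n(D+1),\qquad r=nD .
\]
Let $m=\sum g_lg_{l+1}$ be the total number of matrix entries, and fix
$n\geq m(m+1)$.

Let $Y_i$ be the set of complexes of type $(s,r)$ and length $i$. We have just
seen that it is nonempty for $i\leq p$. By Lemma \ref{reg}, the dimension of
$K_i$ in any degree $\geq(i+1)s$ is an Euler characteristic, and is constant on
$Y_i$. The possible next differentials therefore form a vector bundle
$Y'_{i+1}$ over $Y_i$, in which $Y_{i+1}$ is open. By induction all these are
irreducible varieties.

We claim that some point of $Y_i$ has linearly independent entries. Suppose
$\bG$ is such a point, with $i<p$. Independence is an open condition and
$Y'_{i+1}$ is irreducible, so it is enough to find a point of $Y'_{i+1}$ above
$\bG$ with independent entries.

The fibres of $\cK_i$ over any dense open set span $k^{g_i}$. This is obvious
for $i=0$. For $i>0$, a nonzero constant linear form vanishing on these fibres
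would induce a nonzero map $\cK_{i-1}\to\cO(-is)$. No such map exists, since
$\cK_{i-1}(is-1)$ is globally generated.

Put $N=(m+1)g_{i+1}$. We can then choose distinct points $x_{ab}$, for
$1\leq a\leq N$ and $1\leq b\leq g_i$, and vectors $v_{ab}$ in the fibre of
$\cK_i$ at $x_{ab}$, so that $v_{a1},\dots,v_{ag_i}$ is a basis of $k^{g_i}$ for
each $a$. Fix homogeneous coordinates for these points. There are at most $n$
of them, so forms of degree $n-1=s-r-1$ separate them. As $\cK_i(is+r+1)$ is
globally generated, there are columns $w_1,\dots,w_N\in K_i$ of degree $(i+1)s$
such that $w_a$ takes the value $v_{ab}$ at $x_{ab}$ and vanishes at $x_{a'b}$
for $a'\neq a$. Evaluation at the points shows that the $Ng_i$ entries of these
columns are linearly independent.

Divide the columns into $m+1$ groups of $g_{i+1}$. The entries of the groups
span $m+1$ independent subspaces of $S_s$. The span of the entries of $\bG$ has
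dimension at most $m$, so it meets one of these subspaces only in $0$. That
group of columns is the required differential, and the claim follows.

Finally take a point of $Y_p$ with independent entries. These entries lie in
$S_s=\fm/\fm^2$, so the transposed matrices define a complex $\bF$ over $U$. By
Lemma \ref{reg}, the complex $G_p\to\cdots\to G_0\to 0$ is locally split exact
away from the origin. Every nonmaximal prime of $U$ lies under a prime of $S$
other than the origin. Hence $\bF$ is admissible.
\end{proof}

Independence of the entries is used as follows. Put $V_i=F_i\otimes k$ and
$V=\bigoplus V_i$. For a given $j$, write $E=V^{\otimes j}$, so that
$E_m=\LH_m(\bF^{\otimes j}\otimes k)$. A homogeneous endomorphism $\xi$ of $V$
acts on $E$ by the graded Leibniz rule, and we call the resulting operator
$\hat\xi$.

Suppose $\xi\neq 0$ has degree $-1$. By independence, there is a linear form
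$\lambda$ on $\fm/\fm^2$ which takes the matrices of $\bF$ to those of $\xi$.
It defines an extension of $k$ by $k$, that is, a morphism $k\to k[1]$ in the
derived category of $U$. After tensoring with $\bF^{\otimes j}$, the connecting
map $E_m\to E_{m-1}$ is $\hat\xi$. Composing and adding such morphisms, we find:
\begin{enumerate}
\item[$(*)$] \emph{Every linear combination of products
$\hat\xi_1\cdots\hat\xi_q$, with all $\xi_a$ of degree $-1$, is induced by a
morphism $k\to k[q]$, the same one for all $j$.}
\end{enumerate}
Shifting introduces signs which depend only on the degrees involved. They do
not alter the rank of any map below, and we ignore them.

The morphisms between two finite sums of shifted copies of $k$ form a
finite-dimensional vector space. On this space, injectivity or surjectivity of
an induced map is a Zariski open condition. Consequently:
\begin{enumerate}
\item[$(**)$] \emph{If each of finitely many such conditions holds for some
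morphism, then one morphism satisfies them all.}
\end{enumerate}

Fix a basis of each $V_i$ and call its elements letters. Then $E$ has a basis
of words of length $j$. A `unit' is an endomorphism of $V$ which sends one
letter to a letter of degree one less, and kills all other letters.

\begin{Lemma}\label{raise}
Suppose $f_i\geq j$ for all $i$. If a word $w$ contains a letter of degree
$i<p$, then $w=\pm\hat\xi w'$ for some word $w'$ and some unit
$\xi:V_{i+1}\to V_i$.
\end{Lemma}

\begin{proof}
Let $a$ be the letter in question, and choose a letter $b$ of degree $i+1$
which does not occur in $w$. Obtain $w'$ by replacing one occurrence of $a$
with $b$, and let $\xi$ send $b$ to $a$.
\end{proof}

\section{Towards Theorem 1}

Take $p=2$ and $D=2e+2$, and let $C$ be as in Proposition \ref{gen}. Put
\[
f_2=e,\qquad f_1=Ce,\qquad f_0=2e^2f_1^2f_2,
\]
\[
\mu=4e^2f_1^3f_2,\qquad \rho=\mu f_1f_2+(f_0f_1+f_1f_2)f_1f_2 .
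\]
Each of the two terms of $\rho$, multiplied by $f_1$, is at most
$\mu f_0/(2e^2)$. Thus
\begin{equation}\label{room}
\rho f_1\leq \frac{\mu}{e}\cdot\frac{f_0}{e}.
\end{equation}
Let $U$ and $\bF$ be furnished by Proposition \ref{gen}. Morphisms
$u:k^\rho[-2]\to k$ and $v:k^\rho[-2]\to k^\mu[-1]$ induce maps
$u:E_{m+2}^\rho\to E_m$ and $v:E_{m+2}^\rho\to E_{m+1}^\mu$.

\begin{Proposition}\label{uv}
One can choose $u$ and $v$ so that, for every $j\leq e$,
\begin{enumerate}
\item[(i)] $(u,v):E_{m+2}^\rho\to E_m\oplus E_{m+1}^\mu$ is surjective for all
even $m\neq 2j$;
\item[(ii)] $v:E_{m+1}^\rho\to E_m^\mu$ is injective for all even $m$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By $(**)$ we may treat (i) and (ii) separately, and by $(*)$ it suffices to
write down matrices of operators.

(i) For $m>2j$ the target is zero, so let $m<2j$. A word of odd degree contains
a letter of degree $1$. By Lemma \ref{raise}, the space $E_{m+1}$ is thus the
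sum of the spaces $\hat\eta E_{m+2}$, where $\eta$ runs through the $f_1f_2$
units $V_2\to V_1$. A word of degree $m$ contains a letter of degree less than
$2$. Hence $E_m$ is the sum of the spaces $\hat\xi\hat\eta E_{m+2}$, where
$\eta$ is as before and $\xi$ runs through all $f_0f_1+f_1f_2$ units.

Reserve one coordinate of $k^\rho$ for each pair consisting of an $\eta$ and a
coordinate of $k^\mu$. On it let $u$ be zero, and let $v$ be $\hat\eta$ placed
in that coordinate of $k^\mu$. The remaining coordinates of $k^\rho$ correspond
to the pairs $(\xi,\eta)$. On these let $u=\hat\xi\hat\eta$ and $v=0$. This
choice satisfies (i).

(ii) Write $k^\mu=k^e\otimes A$ and $V_0=k^e\otimes B$, and let
$\epsilon_1,\dots,\epsilon_e$ be the standard basis of $k^e$. By (\ref{room})
there is an injection $\iota:k^\rho\otimes V_1\to A\otimes B$. Define
\[
k^\rho\otimes V_1\longrightarrow k^\mu\otimes V_0
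=k^e\otimes k^e\otimes A\otimes B,\qquad
x\longmapsto\sum_{l=1}^e\epsilon_l\otimes\epsilon_l\otimes\iota(x).
\]
This is a $\mu\times\rho$ matrix of maps $V_1\to V_0$, and we let $v$ be the
corresponding matrix of operators. We call the factor $k^e$ of $k^\mu$ the
outer one.

Decompose $E$ according to the pattern $\pi\in\{0,1,2\}^j$ of the degrees of
the $j$ factors. Let $x\in E_{m+1}^\rho$ have a nonzero component $x_\pi$. Since
$m+1$ is odd, $\pi$ has a $1$ in some position $a$. Let $\pi'$ arise by changing
this $1$ into $0$. The $\pi'$-component of $v(x)$ is a sum of terms $\pm z_b$,
one for each position $b$ where $\pi'$ is $0$. The term $z_b$ comes from the
component of $x$ whose pattern is $\pi'$ with a $1$ put in position $b$. Every
basis tensor occurring in $z_b$ carries the same $\epsilon_l$ in the outer
factor and in position $b$.

Apply $\iota$ to $x_\pi$ in position $a$. The result is nonzero, so some basis
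tensor occurs in it. That tensor involves at most $j-1<e$ of the vectors
$\epsilon_l$. Choose one which it does not involve, and insert it both in the
outer factor and in position $a$. The basis tensor so obtained occurs in $z_a$,
and in no $z_b$ with $b\neq a$. Hence $v(x)\neq 0$.
\end{proof}

The first theorem now follows quickly.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\bP$ be the cone of $(u,v):k^\rho[-2]\to k\oplus k^\mu[-1]$, and let $\bP'$
be the cone of $v[1]:k^\rho[-1]\to k^\mu$. Both are test complexes. For
$j\leq e$ we have exact sequences
\[
E_{m+2}^\rho\to E_m\oplus E_{m+1}^\mu\to\LH_m(\bF^{\otimes j}\otimes\bP)
\to E_{m+1}^\rho\to E_{m-1}\oplus E_m^\mu ,
\]
\[
E_4^\rho\to E_3^\mu\to\LH_3(\bF^{\otimes j}\otimes\bP')\to E_3^\rho\to E_2^\mu .
\]
By Proposition \ref{uv}, the middle term of the first sequence vanishes for
even $m\neq 2j$. For $m=2j$ it equals $E_{2j}$, which is not zero. The middle
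term of the second sequence always vanishes: use the proposition with $m=2$
when $j\geq 2$, and the fact that $E_3=0$ when $j=1$.

Apply Proposition \ref{red} to $\bP'$ with $t=3$, together with one copy of
$\bP$ with $t=2a$ for each $a\in\{1,\dots,e\}\setminus\Sigma$. For $j\leq e$ it
tells us that $\LH^0_\fm(M^{\otimes j})\neq 0$ if and only if $j\notin\Sigma$.
The ring $R$ has depth $2$ or $3$, and $\pd M=2$. So $\depth M\leq 1$, and $M$
is not reflexive.
\end{proof}

\section{Towards Theorem 2}

For reflexivity two adjacent homology groups have to vanish, so one of our maps
must be bijective. In this section $j=2$, and $\tau$ is the involution
$x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$ of $E=V\otimes V$. All the operators
in $(*)$ commute with $\tau$. The next lemma supplies a large stock of them.

\begin{Lemma}\label{norm}
Let $\psi$ be an endomorphism of $E$ of degree $-q$ which is a sum of maps
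$V_a\otimes V_b\to V_{a'}\otimes V_{b'}$ with $a'<a$ and $b'<b$. Then
$\psi+\tau\psi\tau$ is induced by a morphism $k\to k[q]$.
\end{Lemma}

\begin{proof}
Let $\mathcal A$ be the graded algebra generated by the operators $\hat\xi$
with $\xi$ of degree $-1$. In view of $(*)$, we must show that
$\psi+\tau\psi\tau\in\mathcal A$.

The assignment $\xi\mapsto\hat\xi$ respects graded commutators. Let
$\eta:V_a\to V_{b+1}$ and $\xi:V_{b+1}\to V_b$, where $a>b+1$, be extended by
zero to $V$. Then $\eta\xi=0$, so their commutator is $\xi\eta$, and such
composites span all maps $V_a\to V_b$. By induction, $\hat\xi\in\mathcal A$ for
every $\xi$ of negative degree.

By linearity we may assume $\psi=\xi\otimes\eta$, with $\xi$ and $\eta$ of
negative degree. Then
\[
\psi+\tau\psi\tau=\xi\otimes\eta+(-1)^{|\xi||\eta|}\eta\otimes\xi
=\hat\xi\hat\eta-\widehat{\xi\eta}\in\mathcal A .\qedhere
\]
\end{proof}

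Take $p=4$ and $D=10$, with $C$ as in Proposition \ref{gen}. For an integer $L$
put
\[
f_4=2,\quad f_3=2C,\quad f_2=4CL,\quad f_1=2L^3,\quad f_0=2CL^3,\quad
\rho=2L^4+CL^3 .
\]
Then $\rho f_4f_3=f_3f_0+f_2f_1$. As $L$ grows,
$\dim E_4=2f_0f_4+2f_1f_3+f_2^2$ is of order $L^3$, and
$\dim E_6=2f_2f_4+f_3^2$ is of order $L$. Fix $L$ so large that Proposition
\ref{gen} applies and that
\[
\dim E_4\leq\rho,\qquad \rho\dim E_6\leq L^6 .
\]
Let $U$ and $\bF$ be given by that proposition. A morphism
$\theta:k^\rho[-4]\to k$ induces maps $\theta_m:E_{m+4}^\rho\to E_m$.

\begin{Proposition}\label{theta}
For a suitable $\theta$, the map $\theta_4$ is surjective, $\theta_3$ is
bijective and $\theta_2$ is injective.
\end{Proposition}

\begin{proof}
Once more $(**)$ lets us meet the conditions one at a time.

Four applications of Lemma \ref{raise} show that each word of degree $4$ lies
in $\hat\xi_1\hat\xi_2\hat\xi_3\hat\xi_4E_8$ for suitable units $\xi_a$. Since
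$\rho\geq\dim E_4$, we can devote a coordinate of $k^\rho$ to each word. This
makes $\theta_4$ surjective.

Put $A=V_4\otimes V_3$ and $B=(V_3\otimes V_0)\oplus(V_2\otimes V_1)$. Then
$E_7=A\oplus\tau A$ and $E_3=B\oplus\tau B$, and $\rho\dim A=\dim B$. Choose an
isomorphism $\psi:A^\rho\to B$, and extend each of its $\rho$ components by
zero to $E$. These components lower the degrees of both tensor factors. By
Lemma \ref{norm} we can achieve $\theta_3=\psi+\tau\psi\tau$, which is
bijective.

Finally split $V_1=W\oplus W'$ into two spaces of dimension $L^3$, and choose
an injection $\psi:E_6^\rho\to W\otimes W'$. Both letters of a word of degree
$6$ have degree at least $2$, so Lemma \ref{norm} applies again. The image of
$\tau\psi\tau$ lies in $W'\otimes W$. Therefore $\theta_2=\psi+\tau\psi\tau$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The cone $\bP$ of $\theta$ is a test complex. Proposition \ref{theta} and the
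long exact sequence show that $\bF\otimes\bF\otimes\bP$ has no homology in
degrees $4$ and $3$. Apply Proposition \ref{red} to $\bP$ with $t=4$. Since
$D-2p=2$, we obtain $\LH^0_\fm(M\otimes M)=\LH^1_\fm(M\otimes M)=0$, so
$M\otimes M$ is reflexive. On the other hand $\pd M=4=\depth R$. Hence $M$ has
depth $0$, and its torsion submodule is not zero.
\end{proof}

\section{More about tensor squares}

Up to now we inserted local cohomology into the ring to suit our needs. Over a
Gorenstein ring that is impossible, and we use a variant of the
Auslander--Bridger transpose \cite{AB} instead.

\begin{Lemma}\label{transp}
Let $R$ be a Gorenstein local domain of dimension $3$. If there is a module
$N\neq 0$ of finite length with $\Tor_1^R(N,N)=0$, then there is a
non-reflexive module $M$ with $\pd M=2$ and $M\otimes M$ torsion-free.
\end{Lemma}

\begin{proof}
Let $\bG=G_2\to G_1\to G_0$ be the beginning of a minimal resolution of $N$, and
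let $\bF$ be the dual complex, with $F_i=G_{2-i}^*$. Since $\Ext^i_R(N,R)=0$
for $i\leq 1$, it is a minimal resolution of $M=\LH_0(\bF)$. This module is
locally free on the punctured spectrum. It has projective dimension $2$ and
depth $1$, so it is not reflexive.

The higher homology of $\bF\otimes\bF$ has finite length, whence
\[
\LH^0_\fm(M\otimes M)\simeq\LH^0_\fm(\bF\otimes\bF)\simeq
\LH_3\bigl(\bF\otimes\bF\otimes\LH^3_\fm(R)\bigr).
\]
As $\LH^3_\fm(R)$ is the injective hull of the residue field, the last module
is the Matlis dual of $\LH_1(\bG\otimes\bG)=\Tor_1^R(N,N)=0$.
\end{proof}

Such a module $N$ exists as soon as a small share of the linear forms suffices
to produce all quadratic ones.

\begin{Lemma}\label{thin}
Let $R$ be a standard graded $k$-algebra. Suppose that $W^2=R_2$ for some
subspace $W\subset R_1$ with $4\dim W\leq\dim R_1$. Then there is a graded
module $N\neq 0$ of finite length with $\Tor_1^R(N,N)=0$.
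\end{Lemma}

\begin{proof}
Put $H=k^2$ and $T=W\otimes H$. A linear map
$\phi=(\phi_1,\phi_2):T\to R_1\otimes H$ gives rise to maps
\[
\alpha:(T\otimes H)\oplus(H\otimes T)\to R_1\otimes H\otimes H,\qquad
\beta:T\otimes T\to R_2\otimes H\otimes H .
\]
If $\phi$ is the inclusion, $\beta$ is surjective. The hypothesis on dimensions
also allows a choice where $\phi_1$ and $\phi_2$ are injective with independent
images, and then $\alpha$ is injective. Indeed, write an element of its source
as $(x_1,x_2;x_1',x_2')$ with entries in $T$. The $(1,2)$- and
$(2,1)$-components of its image are $\phi_1(x_2)+\phi_2(x_1')$ and
$\phi_2(x_1)+\phi_1(x_2')$. Both conditions are open, so we may fix a $\phi$ for
which $\alpha$ is injective and $\beta$ is surjective.

Let $Z\subset R\otimes H$ be the submodule generated by $\phi(T)$, and put
$N=(R\otimes H)/Z$. Surjectivity of $\beta$ gives $Z_2=R_2\otimes H$, so $N$
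has finite length. Now $\Tor_1^R(N,N)$ is the kernel of
$Z\otimes_RN\to H\otimes_k N$. In degree $1$ this map is injective because
$\alpha$ is. In degree $2$ its source is $\coker\beta=0$. The source is
generated in degree $1$, so it vanishes in all higher degrees too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $B=k[x,y,z,w]/(f)$ be the coordinate ring of a smooth quartic surface, with
$f$ monic in $w$. Put $s=24$ and $R=B^{(s)}$. This is a normal Cohen--Macaulay
domain of dimension $3$, singular only at the vertex. Canonical modules commute
with the passage to Veronese subrings \cite[Ch.~3]{GW}, and $\omega_B\simeq B$
as graded modules. So $R$ is Gorenstein. Moreover $\dim R_1=2s^2+2$.

Let $W\subset B_s$ be spanned by the elements $w^ig$, where $0\leq i\leq 3$ and
$g$ is a monomial of degree $s-i$ in at most two of the variables $x,y,z$. Then
$4\dim W\leq 48s\leq\dim R_1$.

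The space $R_2=B_{2s}$ is spanned by the monomials $w^ix^ay^bz^c$ with
$i\leq 3$ and $a+b+c=2s-i$. To see that these lie in $W^2$, we may assume by
symmetry that $b\geq a\geq c$. Then $a\leq s$ and $c\leq s-i$. Write
$x^ay^bz^c$ as a string of variables and cut it after the first $s$. The first
piece does not involve $z$, and the second does not involve $x$. Thus
$W^2=R_2$. Apply Lemma \ref{thin}, localize at the vertex, and conclude with
Lemma \ref{transp}.
\end{proof}

Theorem \ref{T1} also bears on a problem of Vasconcelos \cite{Va}, taken up in
\cite{CIPW} and \cite{AM}. Does every local domain $R$ admit an integer $e$
such that $M$ is free whenever $M^{\otimes e}$ is torsion-free? We do not
settle this, for the dimension of our rings grows with $e$. What the theorem
does show is that such an integer cannot be bounded in terms of $\depth R$,
even for modules of projective dimension two. It also shows that torsion in one
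power does not force torsion in the next.

\begin{Question}
Is (B) true over Cohen--Macaulay rings? And which of the patterns in Theorem
\ref{T1} occur for modules of finite projective dimension over Gorenstein
domains?
\end{Question}

\end{document}
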